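\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\HH}{\op{H}}
\newcommand{\CH}{\op{CH}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\CHW}{\widetilde{\op{CH}}}
\newcommand{\Sq}{\op{Sq}^2}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
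\newcommand{\bk}{\mathbf{k}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\Sm}{\mathfrak{S}_m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chow--Witt rings of $\BSO(q)$]{Chow--Witt rings of classifying spaces for even special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow--Witt ring of $\BSO(q)$ for every nondegenerate quadratic form $q$ of even rank at least four, over any field of characteristic $\neq2$. As for the special linear groups, it is a fiber product of $\bI^\bullet$-cohomology and a subring of the Chow ring. In contrast to that case, the Bockstein map need not be detected by $\Sq$ and the Witt-sheaf cohomology need not be free. Both phenomena are governed by one family of complexes attached to the discriminant extension. In particular, we determine which multiples of the Edidin--Graham class lift to the Chow--Witt ring.
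\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which characteristic classes does an oriented quadratic bundle have in Chow--Witt theory? For symplectic bundles and oriented vector bundles, the question was answered by Hornbostel and Wendt \cite{HW}. Their main theorem describes $\CHW^\bullet(\mathrm{BSL}_n)$ in three steps: it expresses the ring as a fiber product of $\bI^\bullet$-cohomology and the kernel of a Bockstein map, describes this kernel, and computes the $\bI^\bullet$-cohomology ring. We carry out the three steps for all special orthogonal groups of even rank at least four, split or not. Each step meets a new difficulty: the Chow ring has $2$-torsion, the Bockstein map is finer than $\Sq$, and the Witt-sheaf cohomology is not free.

Let $F$ be a field of characteristic $\neq 2$ with Witt ring $W$. Let $q$ be a nondegenerate quadratic form of rank $n=2m\geq4$ and determinant $\delta$, and put
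\[
G=\op{SO}(q),\qquad d=(-1)^m\delta,\qquad E=F[x]/(x^2-d).
\]
We also write $\delta,d$ for $\langle\delta\rangle,\langle d\rangle\in W$. For $r\geq0$, let $K_r$ be the complex
\[
W\to\cdots\xrightarrow{1+d}W\xrightarrow{1-d}W\xrightarrow{\op{res}}\op{W}(E)\xrightarrow{\op{tr}}W\xrightarrow{1-d}W\xrightarrow{1+d}\cdots\to W
\]
with $\op{W}(E)$ in degree $0$ and $r$ copies of $W$ on either side. The maps $1\mp d$ alternate, and $\op{tr}$ is the Scharlau transfer for a nonzero linear form vanishing on $1$. Let $\mathscr P$ be the set of partitions $k=(k_1\geq\dots\geq k_m\geq0)$, and put
\[
|k|=\sum k_i,\qquad r(k)=\Big|\sum(-1)^{k_i}\Big|.
\]

\begin{theorem}\label{thm:witt}
There is an isomorphism of graded $W$-modules
\[
\HH^\bullet(\BG,\bW)\cong\Phi\oplus\bigoplus_{k\in\mathscr P}\HH^{\bullet-m-2|k|}(K_{r(k)}),
\]
where $\Phi$ is free with Poincar\'e series $\sum_{a+b=m-1}\prod_{i=1}^a(1-z^{4i})^{-1}\prod_{j=1}^b(1-z^{4j})^{-1}$.
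\end{theorem}

The ring structure is given by Theorem~\ref{thm:G} and Proposition~\ref{prop:mult}. In degree zero we get $W^m\oplus\op{Ann}(1-\delta)$, which parallels Serre's description of the cohomological invariants of forms with given determinant \cite[\S20]{GMS}. For the split group $\op{SO}_4$, the cohomology is free with Poincar\'e series $(3+z^4)/(1-z^4)^2$. For the split group $\op{SO}_6$, we find $\HH^1(\BSO_6,\bW)\cong W/2$.

If $d$ is a square, Field's theorem \cite{Field}, proved over general fields in \cite{MV}, states that
\begin{equation}\label{eq:field}
\CH^\bullet(\BG)=\Z[c_2,\dots,c_n,y_m]/\big(2c_{\rm odd},\ y_mc_{\rm odd},\ y_m^2-(-1)^m2^{n-2}c_n\big),
\end{equation}
where $y_m$ is the class of Edidin and Graham \cite{EG}. Otherwise the Chow ring is $\Z[c_2,\dots,c_n]/(2c_{\rm odd})$, see Lemma~\ref{lem:chow}. Regard $c_2,c_4,\dots,c_n$ as the elementary symmetric functions in $m$ variables, and let $f_k\in\Z[c_2,c_4,\dots,c_n]$ be the monomial symmetric function of $k\in\mathscr P$. The following is our main result.

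\begin{theorem}\label{thm:main}
Write $\Ch=\CH/2$, let $\beta$ be the Bockstein map from $\Ch^j$ to $\HH^{j+1}(-,\bI^{j+1})$, and let $\partial$ be its composition with reduction mod $2$.
\begin{enumerate}[(1)]
\item The following square of graded $\op{GW}(F)$-algebras is cartesian:
\[
\xymatrix{
\CHW^\bullet(\BG)\ar[r]\ar[d]&\ker\partial\ar[d]\\
\HH^\bullet(\BG,\bI^\bullet)\ar[r]_\rho&\Ch^\bullet(\BG).}
\]
\item The subring $\ker\partial\subset\CH^\bullet(\BG)$ is the preimage of
\[
\ker\big(\Sq|_{\Z/2[c_2,\dots,c_n]}\big)\oplus\bigoplus_{r(k)=0}\Z/2\cdot y_mf_k,
\]
where the second summand is omitted if $d$ is not a square.
\item Let $N$ be the kernel of $\HH^\bullet(\BG,\bI^\bullet)\to\HH^\bullet(\BG,\bW)\times\Ch^\bullet(\BG)$. If $d$ is not a square, then $N=0$. If $d$ is a square, the classes $\beta(y_mf_k)$ with $r(k)\neq0$ form a $\Z/2$-basis of $N$. In both cases there is an isomorphism of $W$-modules
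\[
\HH^\bullet(\BG,\bI^\bullet)\cong\HH^\bullet(\BG,\bW)\oplus\op{im}\Sq\oplus N.
\]
\item The ring $\HH^\bullet(\BG,\bI^\bullet)$ is the subring, specified in Corollary~\ref{cor:image}, of the ring whose multiplication is given by Propositions~\ref{prop:mult}, \ref{prop:rho} and~\ref{prop:split}.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $d$ be a square. All classes $y_mf_k$ are killed by $\Sq$, but $y_mf_k$ lifts to the Chow--Witt ring if and only if exactly half of the $k_i$ are odd. In particular, $y_m$ never lifts.
\end{corollary}

The computation of \cite{HW} has been extended to $\op{GL}_n$ by Wendt \cite{Wendt}, to quadratically oriented bundles by Brazelton and Wendt \cite{BW}, and to groups of roots of unity and some diagonalizable products in \cite{DM,Lachmann}. The orthogonal groups were singled out as the next problem in \cite[Section 2]{HW} and \cite{FaselLectures}. Mantovani, Matszangosz and Wendt \cite{MMW} describe Witt-sheaf cohomology of classifying spaces over $\mathbb R$ after inverting $2$. They also announce that stratification allows one to compute it for (special) orthogonal groups over general fields, and that additional $2$-torsion occurs. We know of no published form of that computation, and of no earlier determination of the rings in Theorem~\ref{thm:main}.

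We use the stratification of the standard representation from Molina Rojas and Vistoli \cite{MV}, and Wendt's separation of $\bI^\bullet$-cohomology into Witt-sheaf cohomology and the image of $\beta$ \cite{Wendt}. The new ingredient concerns the double cover $\BG\to\BO_n$. Multiplication by the determinant form is an involution of the Witt sheaf on $\BO_n$, and we compare the cohomology of the cover with the Tate cohomology of this involution. The error term in this comparison vanishes on all strata but the smallest, where it is computed by the exact triangle of Elman and Lam \cite{EL}.

\emph{Structure of the paper:} After a recollection in Section~\ref{sec:recall}, we compute the characteristic classes of unoriented quadratic bundles in Section~\ref{sec:classes}. The structure of the Witt-sheaf cohomology of $\BG$ is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. Products are determined in Section~\ref{sec:relations}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:cw}.

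\emph{Conventions:} Sheaves and cohomology refer to the Nisnevich topology on smooth schemes. Classifying spaces classify \'etale torsors. In any given range of degrees they are replaced by Totaro's approximations \cite{Totaro}, as in \cite[Section 3]{HW}. Foundational results stated over perfect fields extend to $F$ by continuity. We write $\bk_j=\bK^{\rm M}_j/2=\bI^j/\bI^{j+1}$, using the Milnor conjectures freely.

\section{Recollection on Witt-sheaf cohomology and Chow--Witt rings}\label{sec:recall}

\subsection{Witt-sheaf cohomology}
We abbreviate $\HH^\bullet(X,\bW(M))$ to $\HH^\bullet(X,M)$, omitting a trivial line bundle $M$. These groups are homotopy invariant and have products, Thom isomorphisms and localization sequences. Finite \'etale maps have transfers, defined by the trace, which satisfy base change and the projection formula \cite{FaselMemoir,FaselLectures}. We need three computations.
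\begin{enumerate}[(W1)]
\item $\HH^\bullet(X\times\Gm,M)=\HH^\bullet(X,M)\oplus\langle t\rangle\HH^\bullet(X,M)$, and the residue at $t=0$ is the coefficient of $\langle t\rangle$.
\item Let $L$ be the universal quadratic line bundle on $\BO_1$, with Witt class $\eps$. Then $\HH^\bullet(X\times\BO_1,M)=\HH^\bullet(X,M)\oplus\eps\HH^\bullet(X,M)$ and $\HH^\bullet(X\times\BO_1,M\otimes L)=0$.
\item We have $\HH^0(\BGL_n)=W$. The module $\HH^\bullet(\BGL_n,\det)$ vanishes for odd $n$, and is free over $\HH^\bullet(\BGL_n)$ on the Euler class for even $n$ \cite{Wendt,Levine}.
\end{enumerate}
For (W2), view $\BO_1$ as the complement of the zero section of $\mathscr O(2)$ on $\mathbb P^\infty$. The cohomology of $X\times\mathbb P^\infty$ is that of $X$ for even twists and is zero for odd twists \cite{FaselIj}, so the localization sequence gives the claim; compare \cite{DM}.

\subsection{Passage to $\bI^\bullet$-cohomology}
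The sequence $0\to\bI^{j+1}(M)\to\bI^j(M)\to\bk_j\to0$ defines the reduction $\rho$ and the Bockstein $\beta$. We have $\ker\beta=\op{im}\rho$ and
\begin{equation}\label{eq:beta}
\rho\beta=\Sq+c_1(M),\qquad z\cdot\beta(a)=\beta(\rho(z)a).
\end{equation}
We write $\Sq$ also for the twisted operator. The map $\HH^j(X,\bI^j(M))\to\HH^j(X,M)$ is onto with kernel $\op{im}\beta$, because $\HH^i(X,\bk_j)=0$ for $i>j$. For all this see \cite[Section 2]{Wendt}. Put $\cH(X)=\ker\Sq/\op{im}\Sq$. Then $\rho$ induces $\bar\rho\colon\HH^\bullet(X,M)\to\cH(X)$, and there is an exact sequence
\begin{equation}\label{eq:N}
0\to N(X)\to\HH^\bullet(X,\bI^\bullet(M))\to\HH^\bullet(X,M)\times_{\cH(X)}\ker\Sq\to0
\end{equation}
in which $\beta$ identifies $\op{coker}\bar\rho$ with $N(X)$.

Let $\mathfrak b\colon\HH^{j-1}(X,\bk_j)\to\CH^j(X)$ be the motivic Bockstein, which takes a family of rational functions to half its divisor. Its image is the $2$-torsion and its kernel is the image of $\HH^{j-1}(X,\bK^{\rm M}_j)$. The Mayer--Vietoris sequence of $\bK^{\rm MW}_j=\bI^j\times_{\bk_j}\bK^{\rm M}_j$ therefore gives the following criterion.

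\begin{lemma}\label{lem:criterion}
If $\mathfrak b\rho$ maps $\HH^{j-1}(X,\bI^j)$ onto the $2$-torsion of $\CH^j(X)$, then $\CHW^j(X)=\HH^j(X,\bI^j)\times_{\Ch^j(X)}\ker\partial$.
\end{lemma}

\section{Characteristic classes for quadratic bundles}\label{sec:classes}

\subsection{Geometric setup}
For the moment let $n\geq2$ be arbitrary. Let $V$ be the universal quadratic bundle on $\BO_n$, let $\eps$ be the Witt class of $L=\det V$, and let $e\in\HH^n(\BO_n,L)$ be the Euler class. If $Z_n$ is the complement of the zero section of $V$, we have the exact sequence
\begin{equation}\label{eq:gysin}
\HH^{j-n}(\BO_n,L^{\ell+1})\xrightarrow{e}\HH^j(\BO_n,L^\ell)\to\HH^j(Z_n,L^\ell)\to\HH^{j-n+1}(\BO_n,L^{\ell+1}).
\end{equation}
The value $t$ of the form on the tautological vector $w$ is a smooth function on $Z_n$. Taking $w^\perp$ identifies $\{t\neq0\}$ with $\BO_{n-1}\times\Gm$. Taking $w^\perp/w$ maps $\{t=0\}$ to $\BO_{n-2}$. This map only divides the stabilizer by its unipotent radical, so it is an isomorphism on cohomology \cite[Section 4]{MV}. It changes $\eps$ to $-\eps$. We get
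\begin{equation}\label{eq:strata}
\HH^j(Z_n,L^\ell)\to\HH^j(\BO_{n-1}\times\Gm,L^\ell)\to\HH^j(\BO_{n-2},L^\ell)\to\HH^{j+1}(Z_n,L^\ell).
\end{equation}
Define $D_0,D_1\colon\HH^\bullet(\BO_n)\to\HH^\bullet(\BO_{n-1})$ by $z(V'\perp\langle t\rangle)=D_0z+\langle t\rangle D_1z$. For $\ell=0$ the middle map of \eqref{eq:strata} is, up to sign,
\begin{equation}\label{eq:residue}
z_0+\langle t\rangle z_1\mapsto D_0z_1-D_1z_0.
\end{equation}
To see this, pull back along the map $\BO_{n-2}\times\mathbb A^1\to Z_n$ which adds a hyperbolic plane $xy$ with $w=(1,t)$. It is transversal to $\{t=0\}$, and for $t\neq0$ the complement of $w$ in the plane is $\langle-t\rangle$. Everything said remains true after taking the product with a smooth scheme $X'$, with any twist from $X'$.

\subsection{Unoriented bundles}
The rank two case resembles Levine's computation for the normalizer of the torus in $\op{SL}_2$ \cite{Levine}.

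\begin{lemma}\label{lem:O2}
Let $v\in\HH^0(\BO_2)$ be the Witt class of $V$. Then
\[
T_2:=\HH^\bullet(\BO_2)\oplus\HH^\bullet(\BO_2,L)=W[\eps,v,e]/(\eps^2-1,\ \eps v-v,\ v^2-2-2\eps,\ \eps e-e).
\]
A basis is $1,\eps,v$ together with $e^k,ve^k$ for $k\geq1$. The K\"unneth formula holds for $X'\times\BO_2$ for every smooth $X'$.
\end{lemma}

\begin{proof}
The first three relations are checked on diagonal forms. A rank two bundle and its dual have the same Euler class: by (W3) this can be tested on $\mathrm{BSL}_2$, where they are isomorphic as oriented bundles. The form gives an isomorphism $V\cong V^\vee$ whose determinant acts as $\eps$, so $\eps e=e$.

Put $H'=\HH^\bullet(X')$. By \eqref{eq:residue}, $\HH^\bullet(X'\times Z_2)$ is free over $H'$ on $1,v,\eps$. Thus by \eqref{eq:gysin}, $e$ is injective on the twisted cohomology, with cokernel free on $1,v,\eps$. By (W2), $\HH^j(X'\times Z_2,L)=\HH^{j-1}(X')$. The boundary in \eqref{eq:gysin} is then multiplication by a generator of the kernel of $e$ on $\HH^0(\BO_2)$. This kernel contains the unimodular element $1-\eps$, so the generator is a unit multiple of $1-\eps$. Hence $e$ maps the untwisted cohomology onto the twisted one, with kernel $(1-\eps)H'$.
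\end{proof}

Put $R_n=\HH^\bullet(\BO_n)$ and $R_n^t=\HH^\bullet(\BO_n,L)$. We restrict these to $\BO_2^{\lfloor n/2\rfloor}$, with an extra factor $\BO_1$ if $n$ is odd. Consider monomials $\mu=\prod_{i\in I}\mu_i$ where $\mu_i=e_i^{2k_i}$ or $v_ie_i^{2k_i}$ with $k_i\geq1$. Let $V_\mu$ be the sum of the universal bundles on the factors outside $I$, of rank $\ell(\mu)=n-2|I|$. For $0\leq j\leq\ell(\mu)$ put
\[
b(\mu,j)=\sum_{\mu'}\mu'\cdot[\wedge^jV_{\mu'}],
\]
where $\mu'$ runs through the distinct permutations of $\mu$. Taking $\mu$ up to permutation, these elements are linearly independent. Let $R_n'$ be their span. For even $n$, let $R_n'^t$ be the module of symmetric tensors in $\HH^\bullet(\BO_2,L)^{\otimes n/2}$, and for odd $n$ let $R_n'^t=0$. In degree zero, the next result is due to Serre \cite[\S27]{GMS}.

\begin{proposition}\label{prop:On}
Restriction gives isomorphisms $R_n\cong R_n'$ and $R_n^t\cong R_n'^t$.
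\end{proposition}

\begin{proof}
A restricted class is symmetric. By Lemma~\ref{lem:O2}, its coefficient at $\mu$ comes from $\HH^0(\BO_{\ell(\mu)})$, so it becomes symmetric on $\BO_1^{\ell(\mu)}$. In degree zero, restriction from copies of $\BO_2$ to copies of $\BO_1^2$ is injective. Thus the coefficient is a combination of exterior powers, and the maps have the stated targets. For odd $n$ we have $\op{O}_n=\op{SO}_n\times\op{O}_1$, so $R_n^t=0$ by (W2).

We have $D_0b(\mu,j)=b(\mu,j)$ and $D_1b(\mu,j)=b(\mu,j-1)$, where elements with $j$ out of range are zero. Treating each $\mu$ separately, we get an exact sequence
\begin{equation}\label{eq:koszul}
0\to R_n'^t\xrightarrow{e}R_n'\xrightarrow{(D_0,D_1)}(R_{n-1}')^2\xrightarrow{\eqref{eq:residue}}R_{n-2}'\to0.
\end{equation}

Let $n$ be even. By \eqref{eq:gysin} and \eqref{eq:strata}, $\HH^\bullet(Z_{n+1},L)=(R_n^t)^2$ is a free $R_{n+1}$-module of rank one. Comparison with the Gysin sequence of $\BGL_{n+1}$ and (W3) shows that the Euler class of $w^\perp$ is a generator. So
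\begin{equation}\label{eq:twisted}
(eD_0,eD_1)\colon R_{n+1}\to(R_n^t)^2
\end{equation}
is bijective. The same holds for the primed modules. Indeed, fix $\mu$ with $\ell(\mu)=2l$ in rank $n$, and put $b_j=e\,b(\mu,j)$. Then $b_j=b_{2l-j}$, and the elements $b_0,\dots,b_l$ for all $\mu$ form a basis of $R_n'^t$. The pairs $(b_j,b_{j-1})$ with $0\leq j\leq2l+1$ therefore form a basis of $(R_n'^t)^2$.

We now prove that $R_n\cong R_n'$ in degree $j$ for all $n$, by induction on $j$ and then on $n$. The cases $n\leq2$ are known. By \eqref{eq:twisted} and induction, $R_n^t\cong R_n'^t$ in degrees $<j+n$. By \eqref{eq:strata} and \eqref{eq:koszul}, $\HH^j(Z_n)$ is the degree $j$ part of $R_n'/eR_n'^t$. This settles odd $n$. For even $n$, note that the primed modules live in even degrees. So one of the last two terms of \eqref{eq:gysin} vanishes, and the five lemma applies.
\end{proof}

From now on $n=2m$. Put $X=\BO_2^m$, with universal bundles $V_i$ and determinants $L_i$. The ring $T=T_2^{\otimes m}$ is graded by \emph{twists} $U\subset[m]=\{1,\dots,m\}$, where $e_i$ has twist $\{i\}$. Let $P\subset T$ be spanned by the basis monomials having at least one tensor factor $1$ or $\eps_i$. The element $\eps=\prod\eps_i$ permutes these monomials freely and fixes all others. The fixed monomials are the $e^k\theta_S$, where $k\in\mathbb N^m$, $S\subset[m]$ and
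\[
\theta_S=\prod_{i\in S}v_i\prod_{i\notin S}e_i .
\]
With $r(S)=|S|-|S^c|$, the monomial $\theta_S$ has degree $m-r(S)$ and twist $S^c$.

\begin{corollary}\label{cor:Tn}
Put $T_n=R_n\oplus R_n^t\subset T$ and $P_n=T_n\cap P$. Then $P_n$ is free over $W[\eps]/(\eps^2-1)$, with the Poincar\'e series of $\Phi$ in Theorem~\ref{thm:witt}. The quotient $T_n/P_n$ consists of the $\Sm$-invariants of $T/P$ of twists $\emptyset$ and $[m]$.
\end{corollary}

\begin{proof}
Let $\ell(\mu)=2l$. Then $\eps\,b(\mu,j)=b(\mu,2l-j)$. The class $[\wedge^jV_\mu]$ is the coefficient of $x^j$ in $\prod_{i\notin I}(1+v_ix+\eps_ix^2)$. So $b(\mu,j)\in P$ for $j\neq l$, while $b(\mu,l)$ is congruent to the orbit sum of $\mu\prod_{i\notin I}v_i$. A basis of $P_n$ is thus indexed by the pairs $(\mu,j)$ with $j<l$. The factors of $\mu$ without and with $v$ give two partitions. Adding $j$ and $l-1-j$ zero parts gives two partitions with $m-1$ parts in total, whence the series.
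\end{proof}

\subsection{Chow rings}
The space $\BG$ is the double cover of $\BO_n$ which parametrizes the vectors $\omega\in L$ on which the form takes the value $\delta$. Let $Y\to X$ be its pullback. Put $Z=Z_2^m$ and let $\tilde Z\to Z$ be the induced cover. We write $e_i$ also for $c_2(V_i)$. If $d$ is a square, then $Y$ is the classifying space of the determinant one subgroup of the split group $\op{O}_2^m$. In that case let $y\in\CH^m(Y)$ be the transfer of $x_1\cdots x_m$ from $\CH^\bullet(\mathrm B\Gm^m)=\Z[x_1,\dots,x_m]$.

\begin{lemma}\label{lem:chow}
Let $m\geq2$.
\begin{enumerate}[(1)]
\item If $d$ is not a square, $\CH^\bullet(\BG)=\Z[c_2,\dots,c_n]/(2c_{\rm odd})$.
\item The image $\Ch_0$ of $\Ch^\bullet(X)=\Z/2[c_1(V_i),e_i]$ in $\Ch^\bullet(Y)$ is the quotient by $\sum c_1(V_i)$. If $d$ is not a square, it is all of $\Ch^\bullet(Y)$.
\item If $d$ is a square, $\Ch^\bullet(Y)=\Ch_0\oplus\,y\,\Z/2[e_1,\dots,e_m]$, and $yc_1(V_i)=y^2=\Sq y=0$. Moreover $\Sq y_m=0$, and $y_m$ restricts to $y$ modulo $\Ch_0$.
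\item Summed over the twists, the $\Sq$-homology of $\Ch^\bullet(X)$, and that of $\Ch_0$, is $\Z/2[e_1,\dots,e_m]$. In particular, all $\Sq$-cycles in these rings lie in $\op{im}\rho$.
\end{enumerate}
\end{lemma}

On $Y$ the twists $U$ and $U^c$ are identified. We denote the coefficient of $y$ in (3) by $\chi$.

\begin{proof}
(1) We show by induction on $m\geq1$ that Chern classes generate. The ring $\CH^\bullet(\BG)/(c_n)$ is the Chow ring of the cover of $Z_n$. Its open stratum is $\BSO_{n-1}\times\Gm$, whose Chow ring is generated by Chern classes \cite{MV}. The same holds for the closed stratum by induction, starting from the connected scheme $\op{Spec}E$. The closed stratum is a principal divisor, so by the projection formula it contributes nothing. The relations hold since $V\cong V^\vee$ and $L$ is trivial, and \eqref{eq:field} over $E$ shows that there are no others.

(2), (3) The space $X$ is open in a vector bundle over $\BGL_2^m$, so its Chow ring is generated by Chern classes. Stratify $\tilde Z$ by the vanishing of the $m$ functions $t_i$. The closed stratum has the Chow ring of $\op{Spec}E$. Every other stratum has that of $\Gm^a\times\BO_1^{a-1}$, generated by the $c_1(V_i)$. The closure of a non-open stratum is a transversal intersection of principal divisors. So $\CH^\bullet(\tilde Z)=\CH^\bullet(Y)/(e_1,\dots,e_m)$ is generated by Chern classes and, if $E$ is split, by one component of the closed stratum. This component represents $y$, since $x_1\cdots x_m$ is up to sign the class of a product of isotropic lines.

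On the torus, Chern classes become polynomials in the $x_i^2$, whereas $y$ becomes $2^{m-1}x_1\cdots x_m$. So does $\pm y_m$, by \eqref{eq:field}. This gives the direct sum and the restriction of $y_m$. The projection formula gives $yc_1(V_i)=0$ and $y^2\equiv0$. Restriction to diagonal subgroups shows that there are no further relations among Chern classes mod $2$. By parity $\Sq y\in\Ch_0$. It is killed by $c_1(V_1)$, hence zero. The same argument with $c_3$ applies to $y_m$.

(4) Since $\Sq e_i=c_1(V_i)e_i$, the complexes split according to monomials in the $e_i$. Each summand is a polynomial ring on classes of degree one, with differential $\Sq$ plus a linear form. Its homology is $\Z/2$ if the linear form is zero, and vanishes otherwise.
\end{proof}

Since $\Sq c_{2i}=c_{2i+1}$ on $\BG$, we also get
\begin{equation}\label{eq:HG}
\cH(\BG)=\Z/2[c_2^2,c_4^2,\dots,c_{n-2}^2,c_n]\oplus y_m\,\Z/2[c_2,c_4,\dots,c_n],
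\end{equation}
without the second summand if $d$ is not a square. The first summand is generated by reductions of Pontryagin and Euler classes \cite{HW}. Both $\Ch^\bullet(\BG)$ and $\cH(\BG)$ inject into their counterparts for $Y$, and $\chi(y_mf_k)$ is the orbit sum of $e^k$.

\section{\texorpdfstring{$\HH^\bullet(\BG,\bW)$}{H(BG,W)}: statement of the theorem}\label{sec:statement}

\subsection{Complexes attached to a double cover}\label{ss:cover}
Consider a smooth scheme with line bundles $L_1,\dots,L_a$, where $a\geq 1$, and a nondegenerate form on $L=\bigotimes L_i$ with Witt class $\eps$. Let $p$ be the double cover given by the vectors $\omega\in L$ of value $\delta$, and put $g=\delta\eps$. The main examples are $\BO_n$ with $a=1$ and $X$ with $a=m$.

Put $L_U=\bigotimes_{i\in U}L_i$ and $\bT=\bigoplus_U\bW(L_U)$. This is a sheaf of commutative algebras over $\Lambda=W[g]/(g^2-1)$. On the cover, $\omega$ defines a section $\kappa$ of $\bW(L)$ with $\kappa^2=1$. Define $\tau_\pm\colon p_*\bT\to\bT$ by $\tau_+(x)=\langle2\rangle p_*(x)$ and $\tau_-(x)=\tau_+(\kappa x)$.

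\begin{lemma}\label{lem:EL}
We have $\tau_+p^*=1+g$, and the following periodic sequence is exact:
\[
\cdots\to\bT\xrightarrow{1-g}\bT\xrightarrow{p^*}p_*\bT\xrightarrow{\tau_-}\bT\xrightarrow{1-g}\bT\to\cdots
\]
\end{lemma}

\begin{proof}
The trace form of the cover is $\langle2\rangle(1+g)$. A henselian local ring has the Witt ring of its residue field. For a field, the sequence is the exact triangle of a quadratic extension \cite{EL}, or is obviously exact if the cover splits.
\end{proof}

Put $\bA=p_*\bT/(\kappa-1)$ and $\bC=\bT/(1-g)$. The sheaf $\bA$ is graded by the pairs $\{U,U^c\}$, with components $p_*\bW(L_U)$, and computes the cohomology of the cover. The sheaf $\bC$ will control products in $\bI^\bullet$-cohomology. For $\bB=\bA$ or $\bC$ we have a factorization
\[
\bT\xrightarrow{\iota}\bB\xrightarrow{\tau}\bT
\]
of $1+g$, where $\iota$ is the natural ring map and $\tau=\tau_++\tau_-$ on $\bA$.

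Let $\hat\bT=\bigoplus_{i\in\Z}\bT s^i$ be the Tate complex, with differential $s^i\mapsto(1-(-1)^ig)s^{i+1}$. Let $\bT^h$ be the subcomplex $i\geq0$. Let $\bT_h=(\hat\bT/\bT^h)[-1]$, with generators $\sigma_i=s^{-i-1}$ in degree $-i$. Finally put
\[
\bQ=\bQ_{\bB}=[\bB\xrightarrow{\tau}\bT\xrightarrow{1-g}\bT\xrightarrow{1+g}\cdots]
\]
with $\bB$ in degree $-1$. Then $\iota$ defines maps $\bT_h\to\bB$ and $\hat\bT\to\bQ$, and there is an exact sequence
\begin{equation}\label{eq:les}
\HH^{j-1}(\bT^h)\to\HH^{j-1}(\bQ)\to\HH^j(\bB)\xrightarrow{\tau}\HH^j(\bT^h)\to\HH^j(\bQ).
\end{equation}

The cohomology of $\hat\bT$ and $\bT_h$ is understood as the colimit over the subcomplexes in which the exponent of $s$ is bounded below. By Lemma~\ref{lem:EL}, $\bC$ has a right resolution by copies of $\bT$ and $p_*\bT$. So homotopy invariance, (W1), Thom isomorphisms and localization hold for all our complexes, naturally in the complex. In particular, their cohomology is defined for classifying spaces.

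\subsection{Weights and Tate cohomology}
The torus $\Gm^m$ acts on $X$ by scaling the $m$ forms. Scaling a binary form by $t$ scales its determinant by $t^2$, so the action lifts to isometries of the $L_i$, and hence to $Y$. By (W1), pullback along the action defines a multiplicative $(\Z/2)^m$-grading on the cohomology of all our complexes. A class has \emph{weight} $(w_i)$ if the action multiplies it by $\prod\langle t_i\rangle^{w_i}$. The class $\eps_i$ has weight $0$, while $v_i$ and $e_i$ have the $i$-th basis vector as weight. Thus each $\theta_S$ has weight $\mathbf 1=(1,\dots,1)$, and no monomial of $P$ does.

\begin{lemma}\label{lem:formal}
In the derived category of $\Lambda$-modules there is a unique twist-preserving map $T\to\op{R}\Gamma(X,\bT)$ which is the identity on cohomology and commutes with the $e_i$. It is compatible with multiplication by $T$, with $\Sm$ and with weights.
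\end{lemma}

\begin{proof}
A map from the free module $P$ is the same as a map on cohomology. The same holds for a map from $W\theta_S$, since $\theta_S$ lies in the lowest nonzero cohomology group of its twist. The map on $We^k\theta_S$ is then forced. Each compatibility compares two maps which commute with the $e_i$, up to the given symmetry, and agree on cohomology. So it follows in the same way.
\end{proof}

Let $h^i$, $h_i$ and $\hat h^i$ be the cohomology, homology and Tate cohomology of $W$ with $g$ acting as $\delta$. Thus
\[
h^0=\ker(1-\delta),\qquad h_0=W/(1-\delta),\qquad\hat h^i=\ker(1-(-1)^i\delta)/(1+(-1)^i\delta),
\]
and $h^i=\hat h^i$, $h_i=\hat h^{-i-1}$ for $i>0$. Lemma~\ref{lem:formal} gives
\begin{equation}\label{eq:tate}
\begin{gathered}
\HH^\bullet(X,\bT^h)=(1+g)P\oplus\bigoplus h^i\,e^k\theta_Ss^i,\qquad\HH^\bullet(X,\hat\bT)=\bigoplus\hat h^i\,e^k\theta_Ss^i,\\
\HH^\bullet(X,\bT_h)=P/(1-g)\oplus\bigoplus h_i\,e^k\theta_S\sigma_i .
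\end{gathered}
\end{equation}

\subsection{Statement of results}
Write $A$, $B$, $C$ for the cohomology rings of $\bA$, $\bB$, $\bC$ on $X$, and $\Z[e]=\Z[e_1,\dots,e_m]$. Square brackets denote images of classes of $\HH^\bullet(X,\bT_h)$ in $B$. If $r(S)=0$, let $A_S$ be the part of $A$ of degree $m$, weight $\mathbf1$ and twist $\{S,S^c\}$.

\begin{theorem}\label{thm:Y}
We have $B=\iota(P)\oplus(\Z[e]\otimes B_0)$, where $\iota(P)\cong P/(1-g)$ and $B_0$ is the direct sum of the following groups of weight $\mathbf 1$. Here $r=r(S)$.
\begin{enumerate}[(a)]
\item For $0\leq i\leq r-2$, a copy of $h^i$, consisting of classes $\{\lambda\theta_Ss^i\}$ with image $\lambda\theta_Ss^i$ under $\tau$.
\item For $r=1$, and for $r=-1$ if $B=A$, the classes $[\lambda\theta_S]$ with $\lambda\in W/\ker(1+\delta)$.
\item For $0\leq i\leq-r$ if $B=C$, and for $0\leq i\leq-r-2$ if $B=A$, the classes $[\lambda\theta_S\sigma_i]$ with $\lambda\in h_i$.
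\item If $B=A$, the groups $A_S\cong\op{W}(E)$, one for each pair $\{S,S^c\}$ with $r=0$.
\end{enumerate}
All other classes $[\lambda\theta_S\sigma_i]$ with $i>0$ vanish, and $\tau$ is injective in degrees $<m$.
\end{theorem}

For $r=r(S)\geq0$, the part of $A_0$ belonging to $\{S,S^c\}$ is thus $\HH^{\bullet-m}(K_r)$. This uses Lemma~\ref{lem:EL} over $F$ and $\delta=(-1)^rd$. Its product with $e^k$ has trivial twist exactly when $\{S,S^c\}$ is the partition of $[m]$ by the parity of the $k_i$. So the part of $A/\iota(P)$ of trivial twist is
\begin{equation}\label{eq:Ak}
\bigoplus_{k\in\mathbb N^m}A(k),\qquad A(k)\cong\HH^{\bullet-m-2|k|}(K_{r(k)}).
\end{equation}

\begin{theorem}\label{thm:G}
Restriction identifies $\HH^\bullet(\BG,\bW)$ with the subring of $\Sm$-invariant classes $x\in A$ of trivial twist for which the $s^0$-component of $\tau x$ lies in $T_n$. This subring contains $\iota(P_n)$ as a direct summand, and the quotient projects isomorphically to $\bigoplus_{k\in\mathscr P}A(k)$.
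\end{theorem}

Together with Corollary~\ref{cor:Tn}, this implies Theorem~\ref{thm:witt}.

\section{\texorpdfstring{$\HH^\bullet(\BG,\bW)$}{H(BG,W)}: proof of the theorem}\label{sec:proof}

\subsection{Reduction to the smallest stratum}

\begin{lemma}\label{lem:vanish}
Suppose the base in Section~\ref{ss:cover} is $X'\times\BO_1$, and the data are obtained from data on $X'$ by tensoring one $L_i$ with the universal quadratic line bundle. Then $\hat\bT$ and $\bQ$ have no cohomology, and
\[
\HH^\bullet(\bT)/(1-g)=\HH^\bullet(\bT_h)\cong\HH^\bullet(\bB)\cong\HH^\bullet(\bT^h)=\HH^\bullet(\bT)^g .
\]
\end{lemma}

\begin{proof}
Put $H'=\bigoplus_{U\not\ni i}\HH^\bullet(X',L_U)$. By (W2), $\HH^\bullet(\bT)=\Lambda\otimes_WH'$, which gives the assertions on $\hat\bT$, $\bT_h$ and $\bT^h$. The cover projects isomorphically to $X'$, so $\HH^\bullet(p_*\bT)=H'\oplus\kappa H'$ and $\HH^\bullet(\bA)=H'$. The map $\tau_-$ kills $H'$ and is $1+g$ on $\kappa H'$. Hence the sequence of Lemma~\ref{lem:EL} stays exact on cohomology. The spectral sequence of the resolution of $\bC$ then gives $\HH^\bullet(\bC)=H'$. In both cases $\tau$ is bijective in \eqref{eq:les}.
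\end{proof}

For even $n$, the open stratum of $Z_n$ is $\BSO_{n-1}\times\BO_1\times\Gm$. So for $\mathbf M=\hat\bT$ or $\bQ$ we get isomorphisms
\begin{equation}\label{eq:recursion}
\HH^j(X'\times Z_n,\mathbf M)\cong\HH^{j-1}(X'\times\BO_{n-2},\mathbf M),
\end{equation}
where $\delta$ is replaced by $-\delta$ on the right. In particular $\HH^j(Z,\mathbf M)\cong\HH^{j-m}(\op{Spec}F,\mathbf M)$, with $g=d$ on the right.

Let $\Theta_S^\nu=\hat h^i\theta_Ss^i$ be the summand of \eqref{eq:tate} of total degree $\nu$, so that $i=\nu-m+r(S)$. Let $Q_0$ be the image of $\bigoplus\Theta_S^\nu$ in $\HH^\bullet(X,\bQ)$.

\begin{proposition}\label{prop:Q}
We have $\HH^\bullet(X,\bQ)=\Z[e]\otimes Q_0$, and $Q_0$ restricts isomorphically to $\HH^\bullet(Z,\bQ)$. Moreover $Q_0^\nu=0$ for $\nu\leq m-2$, and $Q_0^\nu=\bigoplus_S\Theta_S^\nu$ for $\nu\geq m-1$, with one exception. If $\bB=\bA$ and $\nu\in\{m-1,m\}$, then each of $\Theta_S^\nu$ and $\Theta_{S^c}^\nu$ maps isomorphically onto the part of $Q_0^\nu$ of twist $\{S,S^c\}$.
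\end{proposition}

\begin{proof}
Put $X^{(j)}=Z_2^j\times\BO_2^{m-j}$. By \eqref{eq:tate} and the Gysin sequences, $\HH^\bullet(X^{(j)},\hat\bT)$ is the quotient of $\HH^\bullet(X,\hat\bT)$ by $e_1,\dots,e_j$. For $j=m$, this identifies $\Theta_S^\nu$ with the summand of twist $S^c$ in $\HH^{\nu-m}(\op{Spec}F,\hat\bT)$.

Over $\op{Spec}F$, the complex $\bQ$ vanishes below degree $-1$. The map $\hat\bT\to\bQ$ is an isomorphism on cohomology in degrees $\geq-1$ for $\bC$, and in degrees $\geq1$ for $\bA$. For $\bA$, in twist $\{U,U^c\}$, the complex begins with $(\tau_+,\tau_-)\colon\op{W}(E)\to W\oplus W$. By Lemma~\ref{lem:EL}, $\tau_-$ has image $\ker(1-d)$ and kernel $W/(1-d)$, on which $\tau_+=1+d$. So in degrees $-1$ and $0$ the summand of twist $U$ maps isomorphically, and by symmetry so does that of twist $U^c$. Thus $\HH^\bullet(Z,\bQ)$ has the description claimed for $Q_0$.

We show by descending induction that $\HH^\bullet(X^{(j)},\hat\bT)\to\HH^\bullet(X^{(j)},\bQ)$ is onto. If this holds for $j$, then $\HH^\bullet(X^{(j-1)},\bQ)\to\HH^\bullet(X^{(j)},\bQ)$ is onto. By the Gysin sequence, $e_j$ is injective on the source, with the target as cokernel. The groups are bounded below, so surjectivity for $j-1$ follows by induction on the degree.

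Hence $e_1,\dots,e_m$ is a regular sequence on $\HH^\bullet(X,\bQ)$ with quotient $\HH^\bullet(Z,\bQ)$. In particular $\HH^\nu(X,\bQ)=0$ for $\nu\leq m-2$, and restriction to $Z$ is bijective for $\nu\leq m$. For $\nu>m$ the composite $\bigoplus\Theta_S^\nu\to Q_0^\nu\to\HH^\nu(Z,\bQ)$ is bijective. So $Q_0\cong\HH^\bullet(Z,\bQ)$, and regularity gives the tensor decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
We compute the kernel and cokernel of $\HH^\bullet(X,\bT^h)\to\HH^\bullet(X,\bQ)$ in \eqref{eq:les}. This map kills the norms $(1+g)T=\tau\iota(T)$. Modulo norms, its source is the part $i\geq0$ of $\HH^\bullet(X,\hat\bT)$. By Proposition~\ref{prop:Q}, we may omit the factor $\Z[e]$.

For $\bC$, the kernel modulo norms consists of the $\Theta_S^\nu$ with $m-r\leq\nu\leq m-2$. The cokernel consists of the $\Theta_S^\nu$ with $m-1\leq\nu<m-r$.

For $\bA$ and a pair with $r(S)\geq1$, the groups $\Theta_S^{m-1}$ and $\Theta_S^m$ have $i\geq0$, whereas $\Theta_{S^c}^{m-1}$ and $\Theta_{S^c}^m$ have $i<0$. So the kernel is as for $\bC$, and the cokernel loses its degrees $m-1$ and $m$.

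The boundary in \eqref{eq:les} sends $\lambda\theta_Ss^{-i-1}$ to $\pm[\lambda\theta_S\sigma_i]$, and $\tau$ is injective in degrees $<m$ by Proposition~\ref{prop:Q}. So the classes in $\iota(P)$, (a), (b) and (c) account exactly for these kernels and cokernels, and the other classes with $i>0$ vanish.

For $\bA$ and $r(S)=0$, the cokernel is $\Theta_S^{m-1}=\hat h^{-1}$. The kernel consists of the elements of $h^0\theta_S\oplus h^0\theta_{S^c}$ whose two coefficients correspond under an automorphism of $\hat h^0$. Together they make up $A_S$, and we get an exact sequence
\begin{equation}\label{eq:AS}
0\to W/(1-\delta)\to A_S\to\ker(1-\delta)\to0.
\end{equation}
The maps are $\lambda\mapsto\iota(\lambda\theta_S)$ and the coefficient of $\theta_{S^c}$ in $\tau$. We identify $A_S$ with $\op{W}(E)$ in Proposition~\ref{prop:xi} below.
\end{proof}

\subsection{The middle classes}
We represent $A_S$ in twist $S^c$, and denote the deck transformation of a cover by a bar.

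\begin{lemma}\label{lem:xi}
Let $Y_2$ be the space $Y$ for $m=2$ and $\delta=1$. There is $\xi\in A_{\{1\}}$ with
\[
\tau_+\xi=v_1e_2,\quad\tau_-\xi=e_1v_2,\quad\eps_i\xi=\xi,\quad\chi\bar\rho(\xi)=1,\quad\tau_-(\xi\bar\xi)=0 .
\]
\end{lemma}

\begin{proof}
The space $Y_2$ classifies $\Gm^2\rtimes\Z/2$. We have $V_1\otimes V_2=V^+\perp V^-$, where $V^\pm$ is the binary form with torus weights $x_1\pm x_2$ and its negative. The deck transformation interchanges $V^+$ and $V^-$. Their determinants are isometric to $L_1$ and to $L_2$, uniquely up to sign. Let $z=e(V^+)\in\HH^2(Y_2,L_2)$. By Lemma~\ref{lem:O2}, $\eps_iz=z$. Scaling either $V_i$ scales $V^+$, so $z$ has weight $\mathbf1$.

Interchanging $V_1$ and $V_2$ preserves $V^+$. The identifications $\bW(L_1)\cong\bW(L_2)$ given by an isometry and by $\kappa$ differ by $\pm\eps_1$. So the interchange sends $z$ to $\pm z$ in $A$, and $\tau z=\alpha(v_1e_2\pm e_1v_2)$ for some $\alpha\in W$.

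Since $c_2(V^+)$ restricts to $-(x_1+x_2)^2$, we have $\chi\bar\rho(z)=1$. The map $\chi\bar\rho$ kills $\iota(T)$ and all multiples of even rank forms, so $\alpha$ has odd rank by \eqref{eq:AS}. Thus $\alpha^2\equiv1$ modulo $2W$. As $\tau\iota=2$ on $v_1e_2$ and $e_1v_2$, a suitable class $\xi=\alpha z+\iota(a\,v_1e_2+b\,e_1v_2)$ has the first four properties.

The function $x\mapsto\tau_-(x\bar x)$ is additive, because $x\bar x'+\bar xx'=p^*p_*(x\bar x')$. It vanishes on the classes $\iota(a\,v_1e_2)$ and $\iota(b\,e_1v_2)$. By the Whitney formula, $z\bar z$ is the pullback of the untwisted class $e(V_1\otimes V_2)$, up to a factor $\langle c\rangle\eps_1$ with $c\in F^\times$ which comes from trivializing $L_1^2$. So the function vanishes on $\alpha z$ too.
\end{proof}

Given two double covers $Y',Y''$ as in Section~\ref{ss:cover}, with parameters $\delta',\delta''$, the product of their bases has a cover with parameter $\delta'\delta''$. It receives a double cover $\pi$ from $Y'\times Y''$, given by $\omega'\otimes\omega''$. For classes of even degree put $x*z=\langle2\rangle\pi_*(x\times z)$. Base change and the projection formula give
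\begin{equation}\label{eq:star}
\begin{gathered}
\tau_\pm(x*z)=\tau_\pm x\cdot\tau_\pm z,\qquad(p^*a)*z=p^*(a\cdot\tau_+z),\qquad\kappa(x*z)=\kappa x*\kappa z,\\
(x*z)(x'*z')=\langle2\rangle(xx'*zz'+x\bar x'*z\bar z').
\end{gathered}
\end{equation}

Let $m$ be even, so that $d=\delta$ and $\op{Spec}E$ is the cover of $\op{Spec}F$ with parameter $\delta$. In each pair with $r(S)=0$, choose $S$ and a bijection $S\to S^c$. For $u\in\op{W}(E)$ put $\xi_S(u)=u*\xi*\dots*\xi$, with one factor $\xi$ for each matched pair of indices.

\begin{proposition}\label{prop:xi}
The map $\xi_S\colon\op{W}(E)\to A_S$ is an isomorphism, and $\eps_i\xi_S(u)=\xi_S(u)$. For $\lambda\in W$ we have $\xi_S(\lambda)=\iota(\lambda\theta_S)$ and $\xi_S(\kappa\lambda)=\iota(\lambda\theta_{S^c})$. Moreover
\[
\tau\xi_S(u)=\tau_+(u)\theta_S+\tau_-(u)\theta_{S^c},\qquad\tau_-(\xi_S(u)\xi_S(u'))=\tau_-(uu')\,\theta_S\theta_{S^c}.
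\]
\end{proposition}

\begin{proof}
We have $\tau_-(\xi^2)=\tau_-(\xi\cdot p^*p_*\xi)=\langle2\rangle v_1e_2\cdot e_1v_2$. The formulas now follow from Lemma~\ref{lem:xi} and \eqref{eq:star}. They show that $\xi_S$ maps the sequence $0\to W/(1-\delta)\to\op{W}(E)\to\ker(1-\delta)\to0$ to \eqref{eq:AS}, by the identity on both ends.
\end{proof}

\subsection{The splitting principle}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
On $X$ we only consider the twists $\emptyset$ and $[m]$. Filter $\bT^h$ by powers of $s$. By Corollary~\ref{cor:Tn}, the $E_2$-page for $\BO_n$ injects into that for $X$, with image $T_n^g$ in $s$-degree $0$ and the $\Sm$-invariants in positive $s$-degrees. The second spectral sequence degenerates, hence so does the first. The image of $\HH^\bullet(\BO_n,\bT^h)$ in $\HH^\bullet(X,\bT^h)$ consists of invariant classes with $s^0$-component in $T_n$. Comparing associated graded groups, the map is a bijection onto these classes. By periodicity, $\HH^\bullet(\BO_n,\hat\bT)=\HH^\bullet(X,\hat\bT)^{\Sm}$.

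Next we show by induction on $m\geq1$ that $\HH^\bullet(\BO_n,\bQ)\to\HH^\bullet(X,\bQ)$ is injective. Let $x$ be in the kernel. The map $Z_2\times\BO_2^{m-1}\to Z_n$ preserves the function $t$, so it is compatible with \eqref{eq:recursion}. By induction, $x$ vanishes on $Z_n$. Thus $x=ex'$. Since $e_1\cdots e_m$ is injective on $\HH^\bullet(X,\bQ)$, the class $x'$ is again in the kernel, and induction on the degree gives $x=0$.

The groups $\HH^\bullet(X,\bT^h)/(1+g)P$, $\HH^\bullet(X,\hat\bT)$ and $\HH^\bullet(X,\bQ)$ are direct sums over $k\in\mathbb N^m$, as in \eqref{eq:Ak}. The group $\Sm$ permutes the summands. The stabilizer of $k$ fixes the corresponding monomials, so it acts trivially on its summands. Hence taking invariants amounts to keeping the summands with $k\in\mathscr P$. It follows that $\HH^\bullet(\BO_n,\bQ)=\HH^\bullet(X,\bQ)^{\Sm}$. The five lemma applied to \eqref{eq:les} now gives
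\[
\HH^\bullet(\BG,\bW)/\iota(P_n)\cong\bigoplus_{k\in\mathscr P}A(k).
\]
A retraction onto $\iota(P_n)\cong(1+g)P_n$ is given by $\tau$ and a $\Lambda$-linear projection $T_n\to P_n$. In particular, restriction to $Y$ is injective.

Finally let $x\in A$ be as in the theorem. Then $\tau x$ comes from $\HH^\bullet(\BO_n,\bT^h)$ and dies in $\HH^\bullet(\BO_n,\bQ)$. After subtracting a class from $\BG$ we have $\tau x=0$. Then $x$ is an invariant element of the cokernel in \eqref{eq:les}, so it comes from $\BG$.
\end{proof}

\section{Relations between characteristic classes}\label{sec:relations}

Let $B^\flat=\iota(P)\oplus(\Z[e]\otimes B_0^{<m})$. By Theorem~\ref{thm:Y}, $\tau$ is injective on $B^\flat$, so a class in $B^\flat$ can be specified by its image under $\tau$. Since $B_0$ has weight $\mathbf1$, a class lies in $B^\flat$ if it has weight $0$ and degree $<3m$, or weight $\neq\mathbf1$ and degree $\leq m$.

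If $S\cap S'\neq\emptyset$, then $\theta_S\theta_{S'}$ contains a factor $v_i^2=2(1+\eps_i)$. We write $\frac12\theta_S\theta_{S'}\in P$ for the result of replacing one such factor by $1+\eps_i$. Binomial coefficients below are read modulo $2$.

\begin{proposition}\label{prop:mult}
Let $x,x'$ be generators of type (a) or (d) in Theorem~\ref{thm:Y}, and write $\tau x=\sum\lambda_S\theta_Ss^i$ and $\tau x'=\sum\lambda'_{S'}\theta_{S'}s^j$. The multiplication of $B$ is determined by the following rules.
\begin{enumerate}[(1)]
\item The maps $[-]$ and $\tau$ are $T$-linear. Moreover $\eps_lx=x$ and $v_lx\in B^\flat$.
\item For $a,b>0$ we have $[\lambda\theta_S\sigma_a]\,[\lambda'\theta_{S'}\sigma_b]=\binom{a+b}{a}[\lambda\lambda'\theta_S\theta_{S'}\sigma_{a+b}]$.
\item For $a>0$, the product $[\lambda\theta_S\sigma_a]\,x'$ lies in $B^\flat$. Its image under $\tau$ is $\binom ja\sum_{S'}\lambda\lambda'_{S'}\theta_S\theta_{S'}s^{j-a}$, which is zero if $j<a$.
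\item If $i+j>0$, then $xx'=0$. If $i=j=0$, then $xx'\in B^\flat$ and
\[
\tau(xx')=\sum_{S\cap S'\neq\emptyset}\lambda_S\lambda'_{S'}\cdot\tfrac12\theta_S\theta_{S'}+\gamma\prod_{l=1}^m v_le_l .
\]
Here $\gamma=\tau_-(uu')$ if $x=\xi_S(u)$ and $x'=\xi_S(u')$ for the same $S$, and $\gamma=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
All assertions about $B^\flat$ follow from weights and degrees. Lemma~\ref{lem:formal} and Proposition~\ref{prop:xi} then give (1).

Let $X_l\to X$ be obtained by replacing the $l$-th factor with $\BO_1$, where $V_l=L_l\perp\langle1\rangle$. Restriction sends $e_l$ to $0$ and $v_l$ to $1+\eps_l$. Its kernel on the factor $T_2$ is a complement of $W\{1,\eps\}$. Therefore the restrictions to $X_1,\dots,X_m$ are jointly injective on $P$. Lemma~\ref{lem:vanish} applies to $X_l$ and gives:
\begin{itemize}
\item A class $\lambda\theta_S\sigma_a$ with $a>0$ restricts to zero, since its degree is below the lowest degree of its twist.
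\item If $i>0$, then $x$ restricts to zero.
\item If $i=0$, then $x$ restricts to $\iota(\sum_{S\ni l}\lambda_S\theta_S/v_l)$, where $\theta_S/v_l$ omits the factor $v_l$. Indeed, both classes have the same image under $\tau$.
\end{itemize}

The complex $\bT_h$ is Tate's differential graded algebra \cite{Tate}: $\sigma_1$ is an exterior generator, the $\sigma_{2a}$ are the divided powers of $\sigma_2$, and $\sigma_{2a+1}=\sigma_1\sigma_{2a}$. Modulo $2$ we have $\sigma_a\sigma_b=\binom{a+b}{a}\sigma_{a+b}$. The map $\bT_h\to\bB$ is multiplicative, $\bT^h$ is the dual module, and $\tau$ is linear over $\bT_h$. Since $2h_a=0$ for $a>0$, formulas (2) and (3) hold in $\HH^\bullet(X,\bT_h)$ and $\HH^\bullet(X,\bT^h)$ up to lower terms. These involve monomials of weight $0$ with the same twist as $\theta_S\theta_{S'}$ and smaller degree.

A monomial of weight $0$ outside $P$ has degree at least $2$ in each twisted factor and at least $4$ in each untwisted factor. The product $\theta_S\theta_{S'}$ has at most these degrees. So the lower terms lie in the $P$-summands of \eqref{eq:tate}. Both sides of (2) and (3) restrict to zero on every $X_l$, hence the lower terms vanish.

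In (4), $\tau(xx')$ has weight $0$ and degree $\leq2m$. So it is the sum of an element of $P$ and a multiple of $\prod v_le_l$. By degree and twist, the multiple can only occur when $x,x'$ lie in the same $A_S$, and Proposition~\ref{prop:xi} computes it. The element of $P$ is determined on the $X_l$. There it vanishes if $i+j>0$. Otherwise it equals $\sum_{S\ni l}\lambda_S(\theta_S/v_l)\,\tau x'$, which is the restriction of the stated sum.
\end{proof}

\section{The Chow--Witt ring of \texorpdfstring{$\BG$}{BG}}\label{sec:cw}

\subsection{The fiber product statement}

\begin{proposition}\label{prop:cartesian}
Part (1) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
The torsion of $\CH^\bullet(\BG)$ is spanned by the classes $fc_{2i+1}$ with $i\geq1$ and $f$ a polynomial in Chern classes. By Lemma~\ref{lem:criterion}, it suffices to show that on $\BO_n$ the class $f(c_{2i+1}+c_1c_{2i})$ lies in the image of $\mathfrak b\rho$. The torsion of $\CH^\bullet(\BO_n)=\Z[c_1,\dots,c_n]/(2c_{\rm odd})$ \cite{MV} injects into $\Ch^\bullet(\BO_1^n)=\Z/2[x_1,\dots,x_n]$ over $\bar F$. There $\HH^j(\BO_1^n,\bk_{j+1})=\bigoplus_au_a\Ch^j$, where $u_a=\rho(1-\eps_a)$ and $\mathfrak b(u_a)=x_a$.

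The space $\BO_n$ is open in the bundle $\op{Sym}^2V^\vee$ over $\BGL_n$. The complement $\Delta$ is resolved by the variety of forms with a line in their radical, which is the zero locus of a section of $V^\vee(1)$ on the pullback of $\mathbb P(V)$. Push $c_1(\mathscr O(1))^j$ forward from this variety to $\Ch^j(\Delta)$. The result dies on $\op{Sym}^2V^\vee$, because $c_n(V^\vee(1))\equiv c_n(V(1))=0$ modulo $2$. So it is the boundary of a class $\zeta_j\in\HH^j(\BO_n,\bk_{j+1})$. Diagonal forms are transversal to the corank one locus. Taking residues along the $n$ coordinate divisors shows that $\zeta_j$ restricts to $\sum u_ax_a^j$. Hence $\zeta=\sum_jc_{2i-1-j}\zeta_j$ restricts to $\sum u_a\,\partial c_{2i}/\partial x_a$.

The map $\beta$ is linear over $\HH^0(\bI^\bullet)$, and $\Sq$ commutes with $\partial/\partial x_a$. So $\mathfrak b\rho\beta(f\zeta)$ restricts to
\[
\sum_ax_a\Sq\Big(f\,\frac{\partial c_{2i}}{\partial x_a}\Big)=2i\,c_{2i}\Sq f+(2i+1)f\Sq c_{2i}=f(c_{2i+1}+c_1c_{2i}).\qedhere
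\]
\end{proof}

\subsection{The reduction map}
Let $\tilde A$ be the $\bI^\bullet$-cohomology ring of $Y$, summed over the twists $\{U,U^c\}$. In each twist, view $\bC$ as a subsheaf of $p_*\bW(L_U)$, and let $\bC^j$ be its intersection with $p_*\bI^j(L_U)$. There is a ring homomorphism from $\tilde C=\bigoplus_j\HH^j(X,\bC^j)$ to $\tilde A$.

\begin{lemma}\label{lem:Ctilde}
In each twist, $\HH^i(X,\bC^j/\bC^{j+1})=\HH^i(X,\bk_j)$ for $i\geq j$. The resulting reduction $\bar\rho\colon C\to\cH(X)$ gives a ring isomorphism $\tilde C\cong C\times_{\cH(X)}\ker\Sq$.
\end{lemma}

\begin{proof}
We use Arason's exact sequence for a quadratic extension \cite{Arason}, which in sheaf form reads
\[
\cdots\to p_*\bk_{j-1}\to\bk_{j-1}\to\bk_j\to p_*\bk_j\to\bk_j\to\cdots .
\]
The norm $p_*\bk_j\to\bk_j$ is induced by $\tau_-$. The subsheaf $\bC^j/\bC^{j+1}$ of $p_*\bk_j$ is killed by the norm and contains the image of $\bk_j$, so it equals this image. Thus the kernel of $\bk_j\to\bC^j/\bC^{j+1}$ has a finite left resolution by sheaves without cohomology in degrees $\geq j$. This proves the first claim, over any smooth base. So \eqref{eq:N} holds for the filtered sheaf $\bC$, and its left term vanishes by Lemma~\ref{lem:chow}(4).
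\end{proof}

\begin{proposition}\label{prop:rho}
On $T$, the map $\bar\rho$ is the rank on $W$ and sends $\eps_i,v_i,e_i$ to $1,0,e_i$. In both $C$ and $A$, it kills the classes $\{\lambda\theta_Ss^i\}$ and the classes $[\lambda\theta_S\sigma_i]$ with $i>0$. It kills $\xi_S(u)$ if $d$ is not a square. If $d$ is a square, then
\[
\bar\rho\,\xi_S(u)=\op{rk}(\tau_+u)\cdot\begin{cases}y+e_1+e_2&m=2,\\ y&m>2.\end{cases}
\]
\end{proposition}

\begin{proof}
The statement on $T$ is clear. Classes from $C$ have $\chi\bar\rho=0$. The operation $*$ commutes with reduction, we have $y*y=y$ by transitivity of transfers, and a $*$-product with a pulled back class is pulled back. So $\chi\bar\rho\,\xi_S(u)=\op{rk}(\tau_+u)$.

It remains to find the components in $\Z/2[e]$. The listed generators have degree $<2m$, and a monomial of degree $<2m$ is detected on some $X_l$. The class $y$ vanishes on the cover of $X_l$, being killed there by a nonzero element of a polynomial ring. The restrictions of the generators were found in the proof of Proposition~\ref{prop:mult}. They vanish or contain a factor $v_i$, unless $m=2$ and the class is $\xi_S(u)$. In that case they give $\op{rk}(\tau_+u)(e_1+e_2)$. This rank is even if $E$ is a field.
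\end{proof}

If $d$ is not a square, $\bar\rho$ is therefore onto for $Y$ and for $\BG$. By \eqref{eq:N}, both $\bI^\bullet$-cohomology rings are then fiber products of known rings.

If $d$ is a square, $N(Y)$ is free over $\Z/2[e]$ on the classes $\beta_S(y)$. Here $\beta_S$ is the Bockstein of twist $\{S,S^c\}$, and the pairs with $r(S)\neq0$ occur. Moreover $\chi\bar\rho$ maps $A(k)$ onto $\Z/2\cdot e^k$ if $r(k)=0$, and to zero otherwise. By Theorem~\ref{thm:G}, the image of $\bar\rho$ in \eqref{eq:HG} is the first summand plus the span of the $y_mf_k$ with $r(k)=0$. This proves part (2) of Theorem~\ref{thm:main} and the description of $N$ in part (3). It also shows that $N$ is the group of invariants of trivial twist in $N(Y)$.

\subsection{Products in the split case}
Let $d$ be a square. Then $N(Y)$ lives in degrees $m+1,m+3,\dots$, and we still have to determine its contribution to products.

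\begin{proposition}\label{prop:split}
\begin{enumerate}[(1)]
\item For $r=r(S)\leq-1$, the map $\tilde C\to\tilde A$ sends $([\lambda\theta_S\sigma_{-r-1}],0)$ to $\op{rk}(\lambda)\beta_S(y)$.
\item Let $m$ be even, let $r(S)=0$, and let $\eta_S\in A$ be the $*$-product of $m/2$ copies of $\xi-\iota(e_1+e_2)$, matched as for $\xi_S$. Every lift of $\eta_S$ to $\tilde A$ annihilates all classes of odd degree in $\ker\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Work in twist $\{S,S^c\}$. We first show that $\beta_S(y)$ comes from $\tilde C$. Let $\bK^j$ be the cone of $\bC^j\to p_*\bI^j(L_S)$, where the source includes both twists. By Lemma~\ref{lem:Ctilde}, $\bK^j/\bK^{j+1}$ has no cohomology above degree $j$, and in degree $j$ it has $\Ch^j(Y)/\Ch_0^j$. This is zero for $j<m$ and is $\Z/2\cdot y$ for $j=m$. Therefore
\[
\HH^m(\bK^m)\cong\HH^m(\bK^0)\cong\ker\big(\HH^m(\bQ_{\bC})\to\HH^m(\bQ_{\bA})\big).
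\]
The second isomorphism holds because $\bK^0[1]$ is the cone of $\bQ_{\bC}\to\bQ_{\bA}$, a map which is onto on cohomology. All this is also true on $Z$. By Proposition~\ref{prop:Q}, $\HH^m(X,\bK^m)\cong\HH^m(Z,\bK^m)$.

On $\tilde Z$, the class $y$ is represented by a smooth subvariety on which the normal bundle and all $L_i$ are trivial. So it lifts to $\bI^m$-cohomology there. Hence $y$ lifts to $\HH^m(X,\bK^m)$. It follows that $\beta_S(y)$ dies in $\HH^{m+1}(X,\bK^{m+1})$, and so is the image of some $(x,a)\in\tilde C$.

Both $x$ and $a$ die on $Y$, so $\bar\rho(x)=0$ and $a=\Sq b$. The class $(0,a)$ maps to $\beta(p^*b)$, which vanishes by Lemma~\ref{lem:chow}(4). By Theorem~\ref{thm:Y}, the kernel of $C\to A$ in this twist and degree is the copy of $W/2$ formed by the $[\lambda\theta_S\sigma_{-r-1}]$. We thus have a nonzero $W$-linear map $W/2\to\Z/2\cdot\beta_S(y)$, and it must be the rank.

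(2) Let $z\in\ker\rho$ have odd degree. By \eqref{eq:beta}, the choice of lift is irrelevant. By Proposition~\ref{prop:rho}, $\xi-\iota(e_1+e_2)$ has a lift $\xi'$ with $\rho(\xi')=y$. Up to a unit, $\eta_S$ lifts to the transfer of $\xi'\times\dots\times\xi'$ from $Y'=Y_2^{m/2}$. By the projection formula, it suffices to show that this exterior product kills $z|_{Y'}$.

By Theorem~\ref{thm:Y}, the Witt-sheaf cohomology of $Y_2$ has a basis in even degrees which remains a basis over every extension field. Filtering the Gersten complex of a product by codimension in the other factor gives the K\"unneth formula. So $Y'$ has no Witt-sheaf cohomology in odd degrees, and $z|_{Y'}=\beta(a)$ with $\Sq a=0$.

The same filtration shows that $\Ch^\bullet(Y')$ is spanned by exterior products. Write $a=a_0+a_1$, with $a_0$ in the polynomial subring generated by Chern classes and $a_1$ in the ideal generated by the classes $y^{(j)}$ of the factors. The ideal is killed by a nonzero product of first Chern classes, so this decomposition is unique. It is preserved by $\Sq$. Thus $\beta(a_0)=0$ by Lemma~\ref{lem:chow}(4). The product in question is now $\beta(a_1\prod y^{(j)})$, which vanishes as $(y^{(j)})^2=0$.
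\end{proof}

These statements determine the ring $\tilde A$. The kernel of $\tilde C\to A\times\Ch^\bullet(Y)$ is spanned by three kinds of classes:
\begin{itemize}
\item classes $(0,a)$, which die in $\tilde A$ as in the proof above;
\item $\Z[e]$-multiples of classes of degree $m$, which die because $N(Y)^m=0$;
\item $\Z[e]$-multiples of the classes in Proposition~\ref{prop:split}(1).
\end{itemize}
So the kernel of $\tilde C\to\tilde A$ is known. If $m$ is odd, this map is onto. If $m$ is even, it is onto in odd degrees, while classes of even degree are determined by their images in $A\times\Ch^\bullet(Y)$. In that case $\tilde A$ is spanned over $W[e]$ by the image of $\tilde C$ and lifts of the $\eta_S$. Every class of odd degree is the sum of a Bockstein and an element of $\ker\rho$, so its product with such a lift is given by \eqref{eq:beta} and Proposition~\ref{prop:split}(2).

\begin{corollary}\label{cor:image}
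For any $d$, restriction identifies $\HH^\bullet(\BG,\bI^\bullet)$ with the subring of $\Sm$-invariant classes of trivial twist in $\tilde A$ whose images in $A$ and $\Ch^\bullet(Y)$ come from $\BG$.
\end{corollary}

\begin{proof}
Compare the sequences \eqref{eq:N} for $\BG$ and $Y$. Restriction is injective on Witt-sheaf cohomology, on $\Ch^\bullet$ and on $\cH$, and it identifies $N$ with the invariants of trivial twist in $N(Y)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Part (4) is Corollary~\ref{cor:image}, and only the splitting in (3) is left. Let $d$ be a square. In degrees congruent to $m+1$ modulo $2$, the map $\tilde C\to\tilde A$ is onto. Project $\tilde C$ to the summands $e^k[\lambda\theta_S\sigma_{-r(S)-1}]$ of $C$ and take ranks. By Proposition~\ref{prop:split} and the above description of the kernel, this induces a $W$-linear, $\Sm$-equivariant retraction $\tilde A\to N(Y)$. It restricts to a retraction of $\HH^\bullet(\BG,\bI^\bullet)$ onto $N$. So \eqref{eq:N} splits for $\BG$, for any $d$. Finally, a linear section of $\ker\Sq\to\cH(\BG)$ identifies its right term with $\HH^\bullet(\BG,\bW)\oplus\op{im}\Sq$.
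\end{proof}

\end{document}
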